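\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{\bf Commutation principles for local minimizers in Euclidean Jordan algebras and Fan-Theobald-von Neumann systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowda and Jeong showed that, in a Euclidean Jordan algebra, a local minimizer $a$ of $\Theta+F$ over $\Omega$ operator commutes with $\Theta'(a)$ whenever $\Omega$ and $F$ are automorphism invariant. We determine how far this principle extends when neither an algebra nor a group is available. It holds in a Fan-Theobald-von Neumann system on a Hilbert space if and only if the range of the eigenvalue map is finite dimensional modulo its lineality space. In that case, $a$ strongly commutes with $a-t\Theta'(a)$ for $t$ in an explicit and optimal range. Without that condition, even the approximate form of the principle can fail. In finite dimensions, we also treat lower semicontinuous $\Theta$ without regularity or qualification conditions, and we characterize the systems in which local optimality forces strong commutativity. Applications are given to Euclidean Jordan algebras and isometric hyperbolic polynomials.
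\end{abstract}

\noindent{\bf Key Words:} commutation principle, Euclidean Jordan algebra, Fan-Theobald-von Neumann system, hyperbolic polynomial, subdifferential, submetry.

\medskip
\noindent{\bf AMS Subject Classification:} 17C20, 46B20, 49J52, 52A41, 90C26.

\section{Introduction}

Let $\V$ be a Euclidean Jordan algebra \cite{FK} and write $L_x(y)=x\circ y$. Elements $a$ and $b$ {\it operator commute} if $L_aL_b=L_bL_a$. A set or function on $\V$ is {\it weakly spectral} if it is invariant under the automorphism group $\Aut(\V)$. Consider the problem
\begin{equation}\label{P}
\min_{x\in\Omega}\ \Theta(x)+F(x),
\end{equation}
where $F$ is real-valued. The following result of Gowda and Jeong \cite{GJ} generalizes the commutation principle of Ram\'irez, Seeger, and Sossa \cite{RSS}.

\begin{theorem}\label{GJthm}
In a Euclidean Jordan algebra, suppose that $\Omega$ and $F$ are weakly spectral and $\Theta$ is Fr\'echet differentiable. Then every local minimizer $a$ of (\ref{P}) operator commutes with $\Theta'(a)$.
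\end{theorem}

An analog for the normal decomposition systems of Lewis \cite{Lewis}, with $\Omega$ and $F$ convex, is also given in \cite{GJ}. Later work has taken three directions.

\begin{itemize}
\item Jeong and Sossa \cite{JS} allow $\Theta$ to be nonsmooth. For minimizers, they assume subdifferential regularity and a qualification condition. Massey, Rios, and Sossa \cite{MRS} treat shifts of strictly Schur-convex functions.
\item Gowda \cite{G1,G2} introduced Fan-Theobald-von Neumann (FTvN) systems as a common framework for Euclidean Jordan algebras, normal decomposition systems, and complete isometric hyperbolic polynomials. His principles in these systems concern global optimizers or convex problems.
\item For local optimizers, Gowda and Sossa \cite{GS} prove commutativity relative to the Lie algebra of a group of symmetries. This gives no information when the group is finite. The normal cone formulas of B\`ui, B\`ui, and Clason \cite{BBC} apply to finite dimensional systems that have spectral decompositions, which an FTvN system need not have.
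\end{itemize}

Our aim is to decide exactly which FTvN systems satisfy a principle like Theorem \ref{GJthm}. Let $\V$ and $\W$ be real Hilbert spaces and $\lambda:\V\to\W$. The triple $(\V,\W,\lambda)$ is an {\it FTvN system} if
\begin{itemize}
\item[(A1)] $\|\lambda(x)\|=\|x\|$ for all $x$;
\item[(A2)] $\ip{x}{y}\le\ip{\lambda(x)}{\lambda(y)}$ for all $x,y$;
\item[(A3)] for all $c\in\V$ and $q\in\lambda(\V)$, there is an $x$ with $\lambda(x)=q$ and $\ip{c}{x}=\ip{\lambda(c)}{q}$.
\end{itemize}
The {\it orbit} of $a$ is $[a]:=\{x:\lambda(x)=\lambda(a)\}$. A set is {\it spectral} if it is a union of orbits, and a function is {\it spectral} if it is constant on orbits. Elements $x$ and $y$ {\it strongly commute} if equality holds in (A2). We say that
\begin{center}
$a$ {\it locally commutes with} $b$ if $a$ and $a+tb$ strongly commute for some $t>0$.
\end{center}
In a Euclidean Jordan algebra, this is precisely operator commutativity (see Section 4). The range $C:=\lambda(\V)$ is a closed convex cone. We call the dimension of $\spn C/(C\cap-C)$ the {\it essential rank} of the system. Our main result is the following.

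\begin{theorem}\label{main}
For an FTvN system $(\V,\W,\lambda)$, the following are equivalent.
\begin{itemize}
\item[(a)] The essential rank is finite.
\item[(b)] Whenever $\Omega$ and $F$ are spectral, $a$ is a local minimizer of (\ref{P}), and $\Theta$ is Fr\'echet differentiable at $a$, the element $a$ locally commutes with $-\Theta'(a)$.
\end{itemize}
When these hold, $C$ is the orthogonal sum of a subspace and a finite dimensional polyhedral cone. Let $r(a)\in(0,\infty]$ be the distance from $\lambda(a)$ to the union of the facets of $C$ that do not contain it. Then, in the setting of (b),
\begin{equation}\label{step}
a\ \mbox{ strongly commutes with }\ a-t\Theta'(a)\quad\mbox{if } t\ge0 \mbox{ and } t\|\Theta'(a)\|\le r(a).
\end{equation}
There is no point $a$ at which $r(a)$ can be replaced by a larger number.
\end{theorem}

Condition (a) is automatic when $\V$ is finite dimensional. In that case, differentiability can be dropped as well. The subdifferentials below are recalled in Section 2.

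\begin{theorem}\label{nonsmooth}
Let $(\V,\W,\lambda)$ be an FTvN system with $\dim\V<\infty$, let $\Omega$ and $F$ be spectral, and let $\Theta:\V\to(-\infty,\infty]$ be lower semicontinuous. Suppose that $a$ is a local minimizer of (\ref{P}) with $\Theta(a)$ finite. Then:
\begin{itemize}
\item[(a)] There exist $x_k\to a$, $v_k\in\widehat\partial\Theta(x_k)$, and $w_k\in\V$ such that $\Theta(x_k)\to\Theta(a)$, $v_k-w_k\to0$, and $x_k$ locally commutes with $-w_k$.
\item[(b)] The element $a$ locally commutes with $-v$ for some $v\in\partial\Theta(a)$ or for some nonzero $v\in\partial^\infty\Theta(a)$.
\end{itemize}
\end{theorem}

In the original setting, we obtain the following sharpening of Theorem \ref{GJthm} and of the principles in \cite{JS}. Two elements {\it strongly operator commute} if they have spectral decompositions in a common Jordan frame with both lists of eigenvalues in decreasing order.

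\begin{theorem}\label{eja}
Let $\V$ be a Euclidean Jordan algebra with simple ideals $\V_1,\dots,\V_m$, and let $\G_0$ be the identity component of $\Aut(\V)$. Suppose that $\Omega$ and $F$ are $\G_0$-invariant, $\Theta:\V\to(-\infty,\infty]$, and $a$ is a local minimizer of (\ref{P}) with $\Theta(a)$ finite.
\begin{itemize}
\item[(a)] The element $a$ operator commutes with every upper subgradient of $\Theta$ at $a$.
\item[(b)] If $\Theta$ is lower semicontinuous, there exist $x_k\to a$ and $v_k\in\widehat\partial\Theta(x_k)$ with $\Theta(x_k)\to\Theta(a)$ and $L_{x_k}L_{v_k}-L_{v_k}L_{x_k}\to0$. Also, $a$ operator commutes with an element of $\partial\Theta(a)$ or with a nonzero element of $\partial^\infty\Theta(a)$.
\item[(c)] Suppose that $b\in\V$ and $\mu\in\R$ satisfy
\begin{equation}\label{quad}
\Theta(x)\le\Theta(a)+\ip{b}{x-a}+\tfrac{\mu}{2}\|x-a\|^2\quad\mbox{for all $x$ near $a$.}
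\end{equation}
Then, in each $\V_i$, the components of $a$ and $\mu a-b$ strongly operator commute.
\end{itemize}
Conversely, a closed set $\Omega$ is $\G_0$-invariant if (a) holds for $F=0$ and all functions $\Theta(x)=\|x-y\|^2$, $y\in\V$.
\end{theorem}

Theorem \ref{main} has a close relative in metric geometry. The axioms make $\lambda$ a submetry onto $C$, that is, a map taking balls onto balls of the same radius. Kapovitch and Lytchak \cite[Theorems 1.1 and 1.3]{KL} proved that a submetry from a Riemannian manifold has fibers of positive reach, and that geodesics of a definite length issue in all directions from each point of its base. For $\dim\V<\infty$, the implication (a)$\Rightarrow$(b) can be deduced from these results, although we have not seen this connection in the literature on commutation principles. We borrow their idea of lifting a suitable function from the base. Our proof uses only convexity and needs no local compactness of $\V$. The converse implication concerns infinite dimensional spaces, to which \cite{KL} does not apply.

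The paper is arranged as follows. Section 2 collects basic facts. In Section 3, we prove Theorem \ref{main}, apart from (b)$\Rightarrow$(a), and Theorem \ref{nonsmooth}. Section 4 deals with strong commutativity, Euclidean Jordan algebras, and hyperbolic polynomials. The implication (b)$\Rightarrow$(a) is proved in Section 5. In the Appendix, we show that, when the essential rank is infinite, $-\Theta'(a)$ need not even be a limit of elements with which $a$ locally commutes.

\section{Preliminaries}
\subsection{FTvN systems}

Unless stated otherwise, $(\V,\W,\lambda)$ is an FTvN system and $C=\lambda(\V)$. Let $K(a)$ be the set of elements that strongly commute with $a$. The following facts are essentially from \cite{G1}.

\begin{proposition}\label{basic}\
\begin{itemize}
\item[(i)] We have $\|\lambda(x)-\lambda(y)\|\le\|x-y\|$, with equality if and only if $x$ and $y$ strongly commute. Hence $\dist(x,[a])=\|\lambda(x)-\lambda(a)\|$, and this distance is attained exactly on $K(x)\cap[a]$.
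\item[(ii)] If $x$ and $y$ strongly commute and $s,t\ge0$, then $\lambda(sx+ty)=s\lambda(x)+t\lambda(y)$.
\item[(iii)] For $q\in C$, the function $x\mapsto\ip{\lambda(x)}{q}$ is convex and continuous. Also,
$$K(a)=\{c:\ip{c}{x-a}\le0\mbox{ for all }x\in[a]\},$$
so $K(a)$ is a closed convex cone containing $a$.
\item[(iv)] $C$ is a closed convex cone.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), expand the squares and use the axioms. For (ii), put $u=sx+ty$ and $v=s\lambda(x)+t\lambda(y)$. Then $\|v\|=\|u\|=\|\lambda(u)\|$ and $\ip{\lambda(u)}{v}\ge\|u\|^2$, so $\lambda(u)=v$. Item (iii) follows from $\ip{\lambda(x)}{q}=\max\{\ip{x}{y}:\lambda(y)=q\}$. By (ii) and (A3), $C$ is a convex cone. By (i), a sequence in $C$ with summable increments is the image of a sequence in $\V$ with increments of the same lengths. As $\V$ is complete, $C$ is closed.
\end{proof}

Put $U:=C\cap-C$ and $C_0:=C\cap U^\perp$. Then $U$ is a closed subspace, $C_0$ is a pointed closed convex cone, and $C=U\oplus C_0$. The essential rank equals $\dim\spn C_0$. For $p\in C$ and $a\in\V$, define the convex cones
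$$R_p:=\{z:p+tz\in C\mbox{ for some }t>0\},\qquad N(a):=\{b:a+tb\in K(a)\mbox{ for some }t>0\}.$$
Thus $a$ locally commutes with $b$ if and only if $b\in N(a)$.

\subsection{Subgradients and normals}

Let $\Theta(a)$ be finite. The {\it Fr\'echet subdifferential} $\widehat\partial\Theta(a)$ consists of all $v$ such that $\Theta(x)\ge\Theta(a)+\ip{v}{x-a}+o(\|x-a\|)$ as $x\to a$. Reversing this inequality defines the {\it upper subgradients}. Now consider all sequences $x_k\to a$ and $v_k\in\widehat\partial\Theta(x_k)$ with $\Theta(x_k)\to\Theta(a)$. In finite dimensions, the limits of $v_k$ form the {\it limiting subdifferential} $\partial\Theta(a)$, and the limits of $t_kv_k$ with $t_k\downarrow0$ form the {\it horizon subdifferential} $\partial^\infty\Theta(a)$; see \cite[Chapter 8]{RW}.

Let $\Nh(a)$ be the {\it Fr\'echet normal cone} to $[a]$ at $a$. It consists of all $b$ with $\ip{b}{x-a}\le o(\|x-a\|)$ as $x\to a$ in $[a]$, and it is a closed convex cone. By (A1),
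\begin{equation}\label{sphere}
\ip{a}{x-a}=-\tfrac12\|x-a\|^2\qquad(x\in[a]).
\end{equation}
If $a+tb\in K(a)$ with $t>0$, it follows that $\ip{b}{x-a}\le\|x-a\|^2/(2t)$ on $[a]$. Hence $N(a)\subseteq\Nh(a)$. The next lemma is standard.

\begin{lemma}\label{normal}
Let $\Omega$ and $F$ be spectral. If $a$ is a local minimizer of (\ref{P}) and $b$ is an upper subgradient of $\Theta$ at $a$, then $-b\in\Nh(a)$. Conversely, for every $b\in\Nh(a)$ there is a convex $C^1$ function $\Theta$ with $\Theta'(a)=-b$ that attains its minimum over $[a]$ at $a$.
\end{lemma}

\begin{proof}
Since $[a]\subseteq\Omega$ and $F$ is constant on $[a]$, we have $\Theta(x)\ge\Theta(a)$ for $x\in[a]$ near $a$. This gives the first claim.

For the second, let $\varepsilon(s)$ be the least nonnegative number such that $\ip{b}{x-a}\le\varepsilon(s)\|x-a\|$ for all $x\in[a]$ with $\|x-a\|\le s$. The function $\varepsilon$ is bounded and nondecreasing, and it tends to $0$ at $0$. So $\varepsilon_1(s):=\int_1^2\varepsilon(us)\,du$ is a continuous nondecreasing majorant of $\varepsilon$ with $\varepsilon_1(0)=0$. Then $\psi(s):=\int_0^{2s}\varepsilon_1(u)\,du$ is convex, nondecreasing, and $C^1$, with $\psi'(0)=0$ and $\psi(s)\ge s\varepsilon(s)$. Take $\Theta(x)=\psi(\|x-a\|)-\ip{b}{x-a}$.
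\end{proof}

\section{Local commutativity}

We first show that $\lambda$ is affine along commuting rays, and that commutativity persists until the image ray leaves $C$. This holds in any rank.

\begin{lemma}\label{rays}
Let $p=\lambda(a)$. There is a nonexpansive map $\zeta:N(a)\to R_p$ with the following properties.
\begin{itemize}
\item[(i)] For $b\in N(a)$, we have $\|\zeta(b)\|=\|b\|$. For $t\ge0$, we have $a+tb\in K(a)$ if and only if $p+t\zeta(b)\in C$, and then $\lambda(a+tb)=p+t\zeta(b)$.
\item[(ii)] For $b\in N(a)$ and $z\in R_p$, there is a $b'\in N(a)$ with $\zeta(b')=z$ and $\|b'-b\|=\|z-\zeta(b)\|$. In particular, $\zeta$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $s>0$ with $c:=a+sb\in K(a)$, and put $\zeta(b):=(\lambda(c)-p)/s$. By Proposition \ref{basic}, $\|\zeta(b)\|=\|b\|$, and for $0\le t\le s$ we have $a+tb\in K(a)$ and $\lambda(a+tb)=p+t\zeta(b)$. So $\zeta(b)$ does not depend on the choice of $s$. Since $\lambda$ is nonexpansive, so is $\zeta$.

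To finish (i), suppose that $t>s$ and $p+t\zeta(b)\in C$. By (A3), there is an $x\in K(c)$ with $\lambda(x)=p+t\zeta(b)$. Then
$$t\|b\|=\|\lambda(x)-p\|\le\|x-a\|\le\|x-c\|+\|c-a\|=(t-s)\|b\|+s\|b\|.$$
Equality holds throughout. Hence $x\in K(a)$, and equality in the triangle inequality gives $x=a+tb$.

For (ii), take $t>0$ so small that $c:=a+tb\in K(a)$ and $p+tz\in C$. Choose $x\in K(a+c)$ with $\lambda(x)=p+tz$. Since $\lambda(a+c)=\lambda(a)+\lambda(c)$,
$$\ip{x}{a}+\ip{x}{c}=\ip{\lambda(x)}{\lambda(a)}+\ip{\lambda(x)}{\lambda(c)}.$$
By (A2), $x$ strongly commutes with both $a$ and $c$. Therefore $b':=(x-a)/t$ has the required properties.
\end{proof}

\begin{proposition}\label{key}
Suppose that the essential rank is finite. For each $a\in\V$, there is a $\rho>0$ such that $a+b\in K(a)$ for all $b\in\Nh(a)$ with $\|b\|\le\rho$. In particular, $\Nh(a)=N(a)$.
\end{proposition}

\begin{proof}
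Put $p=\lambda(a)$, $S:=\{z\in C-p:\|z\|\le1\}$, and $\sigma(y):=\sup_{z\in S}\ip{y}{z}$. The function $\sigma$ is nonnegative, positively homogeneous, and $1$-Lipschitz. We claim that, for some $\rho>0$,
\begin{equation}\label{sharp}
\sigma(y)\ge\rho\|y\|\qquad(y\in R_p).
\end{equation}
The cone $R':=R_p\cap U^\perp$ lies in the finite dimensional space $\spn C_0$. If $y$ is a unit vector in the closure of $R'$, then $\ip{y}{z}>0$ for some $z\in R'$. A small positive multiple of $z$ lies in $S$, so $\sigma(y)>0$. By compactness, $\sigma\ge\rho_0\|\cdot\|$ on $R'$ for some $\rho_0>0$. Any $y\in R_p$ can be written as $y=u+y'$ with $u\in U$ and $y'\in R'$. Since $S$ contains the unit ball of $U$, we have $\|u\|\le\sigma(y)$. Also, $\rho_0\|y'\|\le\sigma(y')\le\sigma(y)+\|u\|\le2\sigma(y)$. This proves (\ref{sharp}).

Now define
$$g(x):=\sup_{z\in S}\ip{\lambda(x)-p}{p+z}=\ip{\lambda(x)-p}{p}+\sigma(\lambda(x)-p).$$
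Each $p+z$ belongs to $C$, so $g$ is convex by Proposition \ref{basic}(iii). It vanishes on $[a]$. Writing $d(x)=\dist(x,[a])$, we get from (A2) and (\ref{sharp}) that
$$g(x)\ge\ip{a}{x-a}+\rho\,d(x)\qquad(x\in\V).$$
Let $b\in\Nh(a)$ with $\|b\|\le\rho$. If $x'$ is a point of $[a]$ nearest to $x$, then $\|x'-a\|\le2\|x-a\|$. Thus, as $x\to a$,
$$\ip{b}{x-a}\le\rho\,d(x)+\ip{b}{x'-a}\le\rho\,d(x)+o(\|x-a\|).$$
It follows that $g(x)\ge\ip{a+b}{x-a}-o(\|x-a\|)$. Since $g$ is convex and $g(a)=0$, for every $x\in\V$ we obtain
$$g(x)\ge\limsup_{s\downarrow0}\frac{g(a+s(x-a))}{s}\ge\ip{a+b}{x-a}.$$
For $x\in[a]$, this reads $\ip{a+b}{x-a}\le0$. Hence $a+b\in K(a)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}, except for (b)$\Rightarrow$(a).}
Assume (a). Lemma \ref{normal} and Proposition \ref{key} give (b).

Next, we show that $C_0$ is polyhedral. We may assume that $C_0\ne\{0\}$, so that $C_0$ has a compact base $B$. Let $p=\lambda(a)\in B$ and take $\rho$ from Proposition \ref{key}. By Lemma \ref{rays}, every $z\in R_p$ with $\|z\|\le\rho$ equals $\zeta(b)$ for some $b\in N(a)$ with $\|b\|\le\rho$, and therefore $p+z\in C$. If $q\in B$ and $0<\|q-p\|\le\rho/2$, it follows that $2q-p\in B$. So $q$ is not an extreme point of $B$. Thus the extreme points of $B$ have no accumulation point, and they are finite in number.

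Now let $a$ be arbitrary and $p=\lambda(a)$. Since $C$ has finitely many facets, $r(a)>0$. A ray $\{p+tz:t\ge0\}$ with $z\in R_p$ can leave $C$ only through a facet that does not contain $p$. So $p+tz\in C$ when $t\|z\|\le r(a)$. By Lemma \ref{rays}(i),
\begin{equation}\label{uniform}
b\in N(a),\ \ \|b\|\le r(a)\quad\Longrightarrow\quad a+b\in K(a).
\end{equation}
This gives (\ref{step}).

Finally, suppose that $r(a)<\infty$, and let $q$ be a point nearest to $p$ in the union of the facets not containing $p$. Choose $b\in N(a)$ with $\zeta(b)=q-p$, so that $\|b\|=r(a)$. For $t>1$, we have $p+t(q-p)\notin C$, and hence $a+tb\notin K(a)$. By Lemma \ref{normal}, $b=-\Theta'(a)$ for a problem of the form (\ref{P}) that has $a$ as a minimizer. So $r(a)$ cannot be increased. \hfill$\qed$

\medskip
\noindent{\bf Remarks.} {\bf (1)} By Lemma \ref{normal}, the conclusions remain true when $\Theta'(a)$ is replaced by any upper subgradient. Equivalently, a local maximizer of $\Theta+F$ over $\Omega$ locally commutes with every element of $\widehat\partial\Theta(a)$.

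{\bf (2)} Here is a system to which the local principles of \cite{GS,BBC} do not usefully apply. It comes from an equidistant decomposition of the $2$-sphere of the type classified in \cite{Su}. With $t^\pm=\max\{\pm t,0\}$, define $\lambda:\R^3\to\R^2$ by
$$\lambda(x)=\Big(\sqrt{x_1^2+(x_2^+)^2},\ \sqrt{x_3^2+(x_2^-)^2}\Big).$$
Axiom (A1) is clear. Axiom (A2) follows from $x_2y_2\le x_2^+y_2^++x_2^-y_2^-$ and the Cauchy-Schwarz inequality. For (A3) with $c_2\ge0$, take $(x_1,x_2)$ of length $q_1$ in the direction of $(c_1,c_2)$, and take $x_3=\pm q_2$ with $c_3x_3\ge0$. If $(c_1,c_2)=0$, use the direction $(1,0)$. The case $c_2\le0$ is symmetric.

A linear map that preserves $\lambda$ is orthogonal and preserves the half-plane $\{x_2\ge0,\ x_3=0\}$. So there are only four such maps, and any two elements commute in the sense of \cite{GS}. In a spectral decomposition system, $\lambda(x)$ determines $\lambda(-x)$. That fails here for the points $(1,0,0)$ and $(0,1,0)$ of one orbit. Note also that $a=(1,0,0)$ minimizes $\Theta(x)=x_2$ over $[a]$, and that $a$ does not locally commute with $+\Theta'(a)$. Thus the minus sign in Theorem \ref{main} is needed.

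\medskip
\noindent{\bf Proof of Theorem \ref{nonsmooth}.}
Let $B$ be a closed ball around $a$ such that $\Theta\ge\Theta(a)$ on $B\cap[a]$. With $d(x)=\dist(x,[a])$, let $x_k$ minimize $\Theta(x)+k\,d(x)^2+\|x-a\|^2$ over $B$. The minimum value is at most $\Theta(a)$, and $\Theta$ is bounded below on $B$. So any cluster point $\bar x$ of $(x_k)$ lies in $B\cap[a]$ and satisfies $\Theta(\bar x)+\|\bar x-a\|^2\le\Theta(a)$. Hence $x_k\to a$. Since $\Theta(x_k)\le\Theta(a)$, lower semicontinuity gives $\Theta(x_k)\to\Theta(a)$.

Let $a_k$ be a point of $[a]$ nearest to $x_k$. Then $a_k\to a$ and $x_k-a_k\in N(a_k)$. We have $d(x)\le\|x-a_k\|$, with equality at $x_k$. So $x_k$ also minimizes $\Theta(x)+k\|x-a_k\|^2+\|x-a\|^2$ over $B$. Put
$$w_k:=-2k(x_k-a_k),\qquad v_k:=w_k-2(x_k-a).$$
For large $k$, the point $x_k$ is interior to $B$, and so $v_k\in\widehat\partial\Theta(x_k)$. Clearly $v_k-w_k\to0$.

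For large $k$, we also have $2\|x_k-a_k\|\le r(a)=r(a_k)$. Apply (\ref{uniform}) and Lemma \ref{rays} at $a_k$. They give a vector $z$ with $\|z\|=\|x_k-a_k\|$ such that
$$\lambda(x_k)=\lambda(a)+z,\qquad\lambda(2x_k-a_k)=\lambda(a)+2z.$$
By Proposition \ref{basic}(i), $x_k$ strongly commutes with $x_k+(x_k-a_k)$. Thus $-w_k\in N(x_k)$, which proves (a).

For (b), observe that $b_k\in N(a_k)$ and $b_k\to b$ imply $b\in N(a)$. Indeed, by (\ref{uniform}), $a_k$ strongly commutes with $a_k+tb_k$ for some $t>0$ independent of $k$, and we can pass to the limit. If a subsequence of $(v_k)$ converges to $v$, then $v\in\partial\Theta(a)$, and the choice $b_k=-w_k$ gives $-v\in N(a)$. Otherwise $\|v_k\|\to\infty$, and a subsequence of $v_k/\|v_k\|$ converges to a unit vector $v\in\partial^\infty\Theta(a)$. The choice $b_k=-w_k/\|v_k\|$ then gives $-v\in N(a)$. \hfill$\qed$

\section{Strong commutativity, Jordan algebras, and hyperbolic polynomials}

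The range of $t$ in (\ref{step}) depends only on first order information. Under the second order bound (\ref{quad}) with $\mu>0$, one may hope to take $t=1/\mu$. For concave $\Theta$, one may hope for strong commutativity with $-\Theta'(a)$ itself. The next theorem says when this is so. Its proof is in the spirit of the classical arguments on top-sets of tight submanifolds.

\begin{theorem}\label{strong}
For an FTvN system with $\dim\V<\infty$, the following are equivalent.
\begin{itemize}
\item[(a)] The set $K(y)\cap[u]$ is connected for all $y,u\in\V$.
\item[(b)] Whenever $\Omega$ and $F$ are spectral, $a$ is a local minimizer of (\ref{P}), and (\ref{quad}) holds, $a$ strongly commutes with $\mu a-b$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $K(y)\cap[u]$ is the set of maximizers of $\ip{y}{\cdot}$ on the compact set $[u]$.

Assume (a), and put $c=\mu a-b$ in the setting of (b). By (\ref{quad}) and (\ref{sphere}), $\ip{c}{x-a}\le0$ for $x\in[a]$ near $a$. The set $I=\{t\ge0:a+tc\in K(a)\}$ is a closed interval containing $0$. If it is unbounded, then $c\in K(a)$, as required. Otherwise, let $t_0=\max I$ and $y=a+t_0c$. For $x\in K(y)\cap[a]$, we have $\ip{y}{x-a}=0$, that is,
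$$t_0\ip{c}{x-a}=\tfrac12\|x-a\|^2.$$
Hence $a$ is isolated in $K(y)\cap[a]$, and (a) gives $K(y)\cap[a]=\{a\}$. Let $x_s$ maximize $\ip{y+sc}{\cdot}$ on $[a]$. By compactness, $x_s\to a$ as $s\downarrow0$. For small $s>0$, therefore, $\ip{y+sc}{x_s-a}\le0$. So $a$ is also a maximizer and $t_0+s\in I$, a contradiction.

Now suppose that $K(y)\cap[u]$ is the union of disjoint nonempty compact sets $M_1$ and $M_2$. We may assume that $u\in M_1$. Let $T$ be a compact neighborhood of $M_2$ in $[u]$ that misses $M_1$, and let $x_s$ maximize $\ip{y+su}{\cdot}$ on $T$. As $s\downarrow0$, all cluster points of $x_s$ lie in $M_2$. So, for small $s>0$, the point $x_s$ is a local maximizer on $[u]$. It is not a global maximizer, because $\ip{y}{x_s}\le\ip{y}{u}$ and $\ip{u}{x_s}<\ip{u}{u}$. Thus (b) fails for $\Omega=[u]$, $F=0$, $\Theta=-\ip{y+su}{\cdot}$, and $\mu=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{eja}.}
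The ideals $\V_i$ are mutually orthogonal, and on $\V_i$ the inner product equals $\kappa_i\tr(x\circ y)$ for some $\kappa_i>0$ \cite[Chapter III]{FK}. Let $\lambda^i(x)$ be the vector of eigenvalues of the $\V_i$-component of $x$, in decreasing order. Define
$$\lambda(x):=\big(\sqrt{\kappa_1}\,\lambda^1(x),\dots,\sqrt{\kappa_m}\,\lambda^m(x)\big).$$
In a simple algebra, $\tr(x\circ y)$ is at most the inner product of the ordered eigenvalue vectors, with equality exactly when $x$ and $y$ strongly operator commute \cite{LKF}. So $\lambda$ defines an FTvN system, in which strong commutativity means strong operator commutativity in every $\V_i$.

The group $\G_0$ is the product of the identity components of the groups $\Aut(\V_i)$. Each of these acts transitively on the ordered Jordan frames of $\V_i$ \cite[Corollary IV.2.7]{FK}. Hence the orbits of $\lambda$ are the $\G_0$-orbits, and {\it spectral} means {\it $\G_0$-invariant}.

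If $b\in N(a)$, then $a$ operator commutes with some $a+tb$, $t>0$, and hence with $b$. Conversely, operator commuting elements $a$ and $b$ have a common Jordan frame \cite[Lemma X.2.2]{FK}. In each ideal, order this frame by decreasing coefficients of $a$, and break ties by decreasing coefficients of $b$. Then the coefficients of $a+tb$ are in decreasing order for small $t>0$, so $b\in N(a)$. Thus local commutativity is operator commutativity. Part (a) now follows from Remark (1). Part (b) follows from Theorem \ref{nonsmooth}, since $L_{x_k}$ commutes with $L_{w_k}$, the sequence $(x_k)$ is bounded, and $v_k-w_k\to0$.

For (c), we verify condition (a) of Theorem \ref{strong}. It suffices to do so when $\V$ is simple. Write $y=\sum_j\eta_jf_j$, where $\eta_1>\eta_2>\cdots$ and the $f_j$ are orthogonal idempotents of ranks $n_j$ with sum $e$. Split the ordered eigenvalues of $u$ into consecutive blocks of lengths $n_j$. Then $K(y)\cap[u]$ consists of the sums $\sum_jx_j$, where $x_j$ belongs to the subalgebra $\V(f_j,1)=\{x:f_j\circ x=x\}$ and has the $j$th block as its eigenvalues there. Each $\V(f_j,1)$ is simple \cite[Chapter IV]{FK}. So each $x_j$ ranges over an orbit of a connected group, and $K(y)\cap[u]$ is connected.

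For the converse, let $x\in\Omega$ and let $D$ belong to the Lie algebra of $\G_0$. Put $f(s)=\dist(e^{sD}x,\Omega)^2$. Fix $s$, and let $a$ be a point of $\Omega$ nearest to $y=e^{sD}x$. By hypothesis, $a$ operator commutes with $a-y$, and hence with $y$. So $\pm(y-a)\in N(y)\subseteq\Nh(y)$. Since $e^{hD}y\in[y]$ for all $h$, this gives $\ip{Dy}{y-a}=0$. Therefore
$$f(s+h)\le\|e^{hD}y-a\|^2=f(s)+O(h^2)\qquad(h\to0).$$
The locally Lipschitz function $f$ thus has derivative zero wherever it is differentiable, and so $f\equiv f(0)=0$. As the maps $e^{D}$ generate $\G_0$, the set $\Omega$ is $\G_0$-invariant. \hfill$\qed$

\medskip
\noindent{\bf Remarks.} {\bf (3)} In a simple algebra with the trace inner product, $r(a)=\delta/\sqrt2$, where $\delta$ is the smallest gap between distinct eigenvalues of $a$.

{\bf (4)} By Theorem \ref{eja}(c) with $\mu=0$, a local maximizer of $\Theta+F$ with $\Theta$ convex strongly operator commutes, in each simple ideal, with every subgradient of $\Theta$ at that point. Strong commutativity was obtained in \cite{G2} for global maximizers, and operator commutativity in \cite{JS} for local ones. The underlying fact about linear functions on an orbit of a simple algebra is also contained in \cite{MRS}.

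{\bf (5)} The horizon subdifferential cannot be omitted from Theorem \ref{eja}(b). Take $a$ and $b$ that do not operator commute, and let $\Theta$ be the sum of $\ip{b}{\cdot}$ and the indicator function of the ball $\{x:\|x-2a\|\le\|a\|\}$. This ball meets $[a]$ only at $a$, so $a$ minimizes $\Theta$ over $[a]$. Yet no element of $\partial\Theta(a)=\{b-ta:t\ge0\}$ operator commutes with $a$.

{\bf (6)} A finite dimensional normal decomposition system $(X,\G,\gamma)$ is an FTvN system with $\lambda=\gamma$. By Theorem \ref{main} and \cite[Proposition 2.3]{Lewis}, there is an $A\in\G$ with $a=A\gamma(a)$ and $\Theta'(a)\in A(\spn\gamma(X))$. No convexity is required. This special case can also be obtained by combining \cite{BBC} with the recent work of Larotonda and Tam \cite{LT}.

\medskip
Let $P$ be a homogeneous polynomial of degree $n$ on a finite dimensional space $\V$, hyperbolic with respect to $e$. Let $\lambda(x)$ be the vector of roots of $u\mapsto P(ue-x)$, in decreasing order. Following \cite{BGLS}, $P$ is {\it complete} if $\lambda(x)=0$ only for $x=0$. It is {\it isometric} if, for all $y$ and $z$, there is an $x$ with $\lambda(x)=\lambda(z)$ and $\lambda(x+y)=\lambda(x)+\lambda(y)$. When $P$ has both properties, $\|x\|:=\|\lambda(x)\|$ is a Euclidean norm and $(\V,\R^n,\lambda)$ is an FTvN system \cite{BGLS,G1}. Our principle then takes the form of a simultaneous diagonalization.

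\begin{corollary}\label{hyp}
Let $P$ be complete and isometric, and let $\Omega$ and $F$ be spectral. If $a$ is a local minimizer of (\ref{P}) at which $\Theta$ is Fr\'echet differentiable, then there is a $\beta\in\R^n$ such that
$$P\big(ue-sa-t\Theta'(a)\big)=P(e)\prod_{i=1}^n\big(u-s\lambda_i(a)-t\beta_i\big)\qquad(s,t,u\in\R).$$
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{rays}, there is a $\beta$ with $\lambda(a+t\Theta'(a))=\lambda(a)+t\beta$ for all $t\le0$ near $0$. So the identity holds for these $t$, for $s=1$, and for all $u$. Both sides are homogeneous polynomials of degree $n$, so it holds everywhere.
\end{proof}

\noindent{\bf Remark (7).} The corollary fails for general complete hyperbolic polynomials. Let $P(x)=(x_0+x_1)(x_0^2-x_1^2-x_2^2)$ and $e=(1,0,0)$. The roots are $x_0+x_1$ and $x_0\pm(x_1^2+x_2^2)^{1/2}$, so every orbit has at most two points. Hence every $a$ is a local minimizer of every $\Theta$ on $[a]$. If $e$, $a$, and $\Theta'(a)$ form a basis, the corollary would make $P$ a product of linear forms, which it is not.

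\section{Necessity of finite essential rank}

We use the following theorem of Lindenstrauss \cite{Li}: {\it every infinite dimensional reflexive Banach space has a finite dimensional subspace whose unit ball is not a polytope.} By a theorem of Klee \cite{Klee}, a finite dimensional convex body is a polytope if all of its planar sections through a fixed interior point are polygons. So the subspace can be taken to be two dimensional.

We also need the next lemma. It has a finite dimensional counterpart in \cite[Corollary 1.5]{KL}.

\begin{lemma}\label{acute}
In any FTvN system, $\ip{q}{u}\ge0$ for all $q\in C_0$ and $u\in C$.
\end{lemma}

\begin{proof}
Fix $q\in C_0$, and let
$$D:=\{x\in\V:\ip{\lambda(x)}{u}\le\ip{q}{u}\mbox{ for all }u\in C\}.$$
This set is nonempty and spectral. By Proposition \ref{basic}(iii), it is closed and convex. Let $m$ be its unique element of least norm. All elements of $[m]$ lie in $D$ and have the same norm, so $[m]=\{m\}$. By (A3), $m$ strongly commutes with $-m$. Equality in the Cauchy-Schwarz inequality then gives $\lambda(-m)=-\lambda(m)$, so $\lambda(m)\in U$. Taking $u=\lambda(m)$ in the definition of $D$, we get $\|m\|^2\le\ip{q}{\lambda(m)}=0$. Thus $0\in D$, which is the assertion.
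\end{proof}

\noindent{\bf Proof of Theorem \ref{main}, (b)$\Rightarrow$(a).}
Assume (b). Lemma \ref{normal}, applied with $\Omega=[a]$ and $F=0$, shows that $N(a)=\Nh(a)$. So $N(a)$ is closed for every $a$.

\medskip
\noindent{\bf Claim:} {\it $R_p$ is closed for every $p\in C$.}

Let $p=\lambda(a)$, and let $z_k\in R_p$ converge to $z$. Passing to a subsequence, we may assume that $\sum\|z_{k+1}-z_k\|<\infty$. By Lemma \ref{rays}(ii), there are $b_k\in N(a)$ with $\zeta(b_k)=z_k$ and $\|b_{k+1}-b_k\|=\|z_{k+1}-z_k\|$. They converge to some $b\in N(a)$. Since $\zeta$ is continuous, $z=\zeta(b)\in R_p$. This proves the claim.

\medskip
Suppose that the essential rank is infinite. Choose linearly independent unit vectors $q_1,q_2,\dots$ in $C_0$, and put $p=\sum_k2^{-k}q_k\in C_0$. Define
$$E:=R_p\cap(-R_p)\cap U^\perp,\qquad B:=\{z\in U^\perp:p+z\in C,\ p-z\in C\}.$$
By the claim, $E$ is a closed subspace of $\W$. It contains every $q_k$, because $p\pm2^{-k}q_k\in C$. Hence $E$ is infinite dimensional.

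The set $B$ is a closed, convex, symmetric, and absorbing subset of $E$. By Baire's theorem, it is a neighborhood of $0$ in $E$. For $z\in B$, Lemma \ref{acute} gives $\ip{p+z}{p-z}\ge0$, that is, $\|z\|\le\|p\|$. So $B$ is the unit ball of an equivalent norm on the Hilbert space $E$. By the theorems quoted above, there is a two dimensional subspace $H\subseteq E$ for which $B':=B\cap H$ is not a polygon. The extreme points of $B'$ then accumulate at some $z\in B'$. The cone of feasible directions of $B'$ at $z$ is
$$Q:=\{w\in H:z+tw\in B'\mbox{ for some }t>0\}=H\cap R_{p+z}\cap(-R_{p-z}).$$
By the claim, $Q$ is closed. A closed convex cone in a plane is finitely generated, so $B'$ coincides with $z+Q$ in a neighborhood of $z$. Hence no point near $z$, other than $z$ itself, is an extreme point of $B'$. This is a contradiction. \hfill$\qed$

\medskip
\noindent{\bf Remark (8).} Completeness of $\V$ is needed for this implication. Consider the finitely supported sequences with the $\ell^2$ inner product, and let $\lambda(x)$ be the decreasing rearrangement of $|x|$. The essential rank is infinite, yet each element locally commutes with every other.

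\section{Appendix}

When the essential rank is infinite, one might still expect $-\Theta'(a)$ to lie in the closure of $N(a)$. We show that this is false in a classical system.

Let $\V=\W=L^2(0,1)$, and let $\lambda(x)$ be the decreasing rearrangement of $x$. Axiom (A2) is the Hardy-Littlewood inequality. Axiom (A3) holds because every $c$ equals $\lambda(c)\circ\tau$ for some measure preserving map $\tau$ \cite{Ryff}. We regard elements of $\V$ as random variables, so that $[a]$ consists of all variables with the same law as $a$. The example below reflects a phenomenon studied by Aussedat \cite{Au}: at certain Cantor-type measures, there are directions of maximal initial speed outside the Wasserstein tangent cone.

\begin{theorem}\label{limit}
In this system, there exist $a\in\V$ and a convex $C^1$ function $\Theta$ such that $a$ minimizes $\Theta$ over $[a]$, while $\Theta'(a)$ is a unit vector orthogonal to $N(a)$.
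\end{theorem}

\begin{proof}
Take independent variables $b,\xi_1,\xi_2,\dots$, where $b=\pm1$ with equal probabilities, $\xi_k\in\{0,1\}$, and $\Pr(\xi_k=1)=1/k$. Put $a=\sum_k4^{-k}\xi_k$. The value of $a$ determines the digits $\xi_k$. Since $\prod_{k\ge2}(1-1/k)=0$, the law of $a$ has no atoms.

If $c\in K(a)$, then $(a,c)$ is an optimal coupling of its marginals for the quadratic cost. An optimal coupling on the line whose first marginal has no atoms is induced by a map \cite[Theorem 2.12]{Vi}. So $c$ is a function of $a$, and $\ip{b}{c}=0$ by independence. Hence $b\perp N(a)$. By Lemma \ref{normal}, it remains to show that $b\in\Nh(a)$.

Let $x\in[a]$ with $\eta:=\|x-a\|>0$. Then $x=\sum_k4^{-k}\xi_k'$, where $\xi_k'$ has the same law as $\xi_k$. Put $\delta_k=\Pr(\xi_k'\ne\xi_k)$. On the event $\xi_k'\neq\xi_k$, consideration of the first differing digit gives $|x-a|\ge\frac23\,4^{-k}$. By Chebyshev's inequality, we therefore have
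$$\delta_k\le\min\big\{2/k,\ \tfrac94\,16^k\eta^2\big\}.$$
Fix $M>0$. For small $\eta$, choose $n\ge1$ with $4^{-n-1}<M\eta\le4^{-n}$. Using the second bound for $k\le n$ and the first for $k>n$, we get
$$|\ip{b}{x-a}|\le\sum_k4^{-k}\delta_k\le3\cdot4^n\eta^2+\frac{2\cdot4^{-n}}{3(n+1)}\le\Big(\frac3M+\frac{8M}{3(n+1)}\Big)\eta.$$
As $\eta\to0$, we have $n\to\infty$. Since $M$ is arbitrary, $\ip{b}{x-a}=o(\|x-a\|)$ on $[a]$.
\end{proof}

\end{document}
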